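\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\kk}{\Bbbk}
\newcommand{\bS}{\mathbb S}
\newcommand{\ot}{\otimes}
\newcommand{\ze}{\zeta}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Hecke symmetries and twisted polynomial algebras]{Hecke symmetries of twisted polynomial algebras in arbitrary dimension and characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
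Let $R$ be a Hecke symmetry whose $R$-symmetric algebra is the twist of $\kk[x_1,\ldots,x_n]$ by a linear automorphism $\ze$. We prove that $R$ commutes with $\ze\ot\ze$ for every $n\ge3$, over every field, and for every value of the Hecke parameter. Hence $R$ is a twist of a Hecke symmetry associated with the ordinary polynomial algebra. Shishmarov and Skryabin proved this for $n=3$ in characteristic $\ne2$ and asked about $n>3$. For $n=2$ the statement is false, and we list all exceptions.
\end{abstract}

\maketitle

\section*{Introduction}

A Hecke symmetry $R$ on a vector space $V$ determines a quadratic algebra $\bS(V,R)$, its $R$-symmetric algebra \cite{Gur}. Both objects can be twisted by a linear operator $\ze\in GL(V)$, but under different conditions. The algebra can be twisted as soon as $\ze\ot\ze$ preserves the space of relations. To twist $R$ one requires that $\ze\ot\ze$ commute with $R$. A twisted algebra may therefore have Hecke symmetries which do not come from the original algebra. Theorem 1.1 of this paper says that this never happens for the twists $\bS(V)_\ze$ of the ordinary symmetric algebra when $\dim V\ge3$.

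For $\dim V=3$ and a field of characteristic $\ne2$ this is the main theorem of Shishmarov and Skryabin \cite{ShSk}. They ask whether it remains valid for $\dim V>3$. We answer that question affirmatively and also remove the restriction on the characteristic. The remaining hypothesis is needed, since there are counterexamples in dimension 2.

The proof in \cite{ShSk}, like Skryabin's description of the Hecke symmetries associated with $\kk[x_1,x_2,x_3]$ in \cite{Sk2}, rests on the identification of $\bigwedge^2V$ with $V^*$, and so is confined to dimension 3. In dimension $n$ one has \cite[Theorem 3.8]{Sk1} on Nakayama automorphisms. Applied as in \cite[Lemma 2.5]{ShSk}, it shows that $R$ commutes with $(\ze\ot\ze)^n$. We will not use this fact. From \cite{ShSk} and \cite{Sk2} we take the first step, which is to read the braid equation modulo alternating tensors, and the plan of showing first that two skewsymmetrizers are proportional.

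Our main tool is a commutative multiplication which $R$ induces on each hyperplane of $V$. It is akin to the product of 1-forms in a differential calculus on a commutative algebra, studied by Baehr, Dimakis and M\"uller-Hoissen \cite{BDM}. In section 2 we prove that this multiplication is associative, and we express the obstruction to the theorem as a symmetric bilinear map with values in its annihilator. In section 3 we differentiate with respect to the hyperplane and find that the obstruction is also alternating. This finishes the proof in characteristic $\ne2$. Characteristic 2 is treated in section 4, where the last case is excluded by a Chern class computation.

Section 5 contains the exceptions in dimension 2 and two consequences of the main theorem. We do not attempt to classify the Hecke symmetries associated with $\bS(V)$ itself.

\section{Twists and the main result}

Let $V$ be a vector space of finite dimension $n\ge2$ over a field $\kk$. We write $x\wedge y=x\ot y-y\ot x$ and denote by $\Alt_2$ the subspace of $V\ot V$ spanned by these tensors. Scalars are identified with scalar operators.

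A \emph{Hecke symmetry} with parameter $0\ne q\in\kk$ is a linear operator $R$ on $V\ot V$ such that
\begin{gather*}
(R\ot\Id)(\Id\ot R)(R\ot\Id)=(\Id\ot R)(R\ot\Id)(\Id\ot R),\\
(R-q)(R+1)=0.
\end{gather*}
The algebra $\bS(V,R)$ is generated by $V$ with the space of defining relations $\Img(q-R)$. For $\ze\in GL(V)$ the \emph{twisted polynomial algebra} $\bS(V)_\ze$ is generated by $V$ with the space of defining relations $(\ze\ot\Id)\Alt_2$. It is the twist of $\bS(V)$ in the sense of \cite[section 8]{ATV} and \cite{Zh}. An equality between such algebras will mean that their spaces of relations coincide.

If $\ze\ot\ze$ commutes with $R$, then
$$
R_\ze=(\ze\ot\Id)\,R\,(\ze^{-1}\ot\Id)
$$
is a Hecke symmetry with the same parameter, the \emph{twist} of $R$ by $\ze$ (see \cite{EO} and \cite[section 1]{ShSk}). It commutes with $\ze\ot\ze$, and its space of relations is $(\ze\ot\Id)\Img(q-R)$.

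\begin{theorem}\label{main}
Let $V$ be a vector space of finite dimension $n\ge3$ over an arbitrary field, and let $\ze\in GL(V)$. Every Hecke symmetry $R$ on $V$ with $\bS(V,R)=\bS(V)_\ze$ commutes with $\ze\ot\ze$.

Consequently, $R$ is the twist by $\ze$ of a unique Hecke symmetry whose associated algebra is $\bS(V)$.
\end{theorem}

Once the first assertion is known, the Hecke symmetry in the second one is $R_{\ze^{-1}}$. The first assertion is proved in sections 2--4. Proposition \ref{two} shows exactly how it fails for $n=2$.

\section{Reduction to a family of commutative algebras}

For $t\in V\ot V$ and $f,g\in V^*$ put $\iota_ft=(f\ot\Id)(t)$ and $t(f,g)=g(\iota_ft)$. Then $t\in\Alt_2$ if and only if $t(f,f)=0$ for all $f$. For a subspace $U\subset V$ put $\Alt_2(U)=\Alt_2\cap(U\ot U)$. A tensor $t\in\Alt_2$ lies in $\Alt_2(U)$ if and only if $\iota_ft=0$ for all $f\in U^\perp$. In particular, for any $x\in V$,
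\begin{equation}\label{hyp}
\text{if $t\in\Alt_2$ and $\iota_ft=0$ for all $f\in x^\perp$, then $t=0$.}
\end{equation}
The space $\Alt_3=(\Alt_2\ot V)\cap(V\ot\Alt_2)$ has dimension $\binom n3$. Hence both spaces
$$
M=(V\ot\Alt_2)/\Alt_3,\qquad M'=(\Alt_2\ot V)/\Alt_3
$$
have dimension $n(n^2-1)/3$. An element of $M$ is determined by its images under the maps $\pi_f:M\to V$ induced by $f\ot f\ot\Id$, $f\in V^*$.

Let $R$ be a Hecke symmetry with $\bS(V,R)=\bS(V)_\ze$. For $i\in\mathbb Z$ put
$$
R_i=(\ze^{i+1}\ot\ze^i)^{-1}\,R\,(\ze^{i+1}\ot\ze^i),\qquad Y_i=q-R_i .
$$
Then $R_{i+1}=(\ze\ot\ze)^{-1}R_i(\ze\ot\ze)$, and our aim is to prove that $Y_1=Y_0$. Each $Y_i$ has image $\Alt_2$ and acts on $\Alt_2$ as $q+1$. Conjugation by $\ze^{i+2}\ot\ze^{i+1}\ot\ze^i$ turns the braid equation into
\begin{equation}\label{braid}
PQP=QPQ,\qquad\text{where } P=R_{i+1}\ot\Id,\quad Q=\Id\ot R_i .
\end{equation}
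In view of the Hecke relation this is equivalent to
\begin{equation}\label{braidY}
aba-qa=bab-qb,\qquad\text{where } a=Y_{i+1}\ot\Id,\quad b=\Id\ot Y_i .
\end{equation}

The operators $Y_i\ot\Id$ and $\Id\ot Y_i$ induce linear maps $\varphi_i:M\to M'$ and $\psi_i:M'\to M$, respectively (cf.\ \cite[section 4]{Sk2}). For $f\in V^*$ and $y\in V$ define $L_i(f;y)\in\End V$ by
$$
L_i(f;y)\,x=\iota_fR_i(x\ot y).
$$
We write $L_i(y)$ when $f$ is understood.

\begin{lemma}\label{basic}
For all $i,j\in\mathbb Z$, $f\in V^*$ and $x,y,w\in V$ we have
\begin{equation}\label{pif}
\pi_f(\psi_i\varphi_j-q)\bigl(x\ot(y\wedge w)\bigr)=L_i(w)L_j(y)x-L_i(y)L_j(w)x .
\end{equation}
Moreover, $\psi_i\varphi_{i+1}=q$. So all $\varphi_i,\psi_i$ are bijective, and
\begin{equation}\label{comm}
L_i(w)L_{i+1}(y)=L_i(y)L_{i+1}(w).
\end{equation}
\end{lemma}

\begin{proof}
If $u\in V\ot\Alt_2$, then $(\Id\ot R_i)u=-u$, whence
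$$
(\Id\ot R_i)(R_j\ot\Id)u=(\Id\ot Y_i)(Y_j\ot\Id)u-qu-q(Y_j\ot\Id)u .
$$
The last term is killed by $f\ot f\ot\Id$, and this gives \eqref{pif}. By \eqref{braid} we have $QP(q-Q)=(q-P)QP$. So $QP$ maps $V\ot\Alt_2$ into $\Alt_2\ot V$, and both sides of \eqref{pif} vanish when $j=i+1$.
\end{proof}

From now until the end of section 4 we assume that $n\ge3$. We also assume that $\kk$ is algebraically closed, since extension of scalars affects neither the hypothesis nor the conclusion of Theorem \ref{main}. Put
$$
\Theta=\psi_0\varphi_0\in GL(M).
$$

\begin{lemma}\label{scalar}
If $\Theta$ is a scalar operator, then $Y_1=Y_0$.
\end{lemma}

\begin{proof}
By Lemma \ref{basic} we have $\varphi_1=c\varphi_0$ for some $c\ne0$. Put $\Delta=Y_1-cY_0$. The tensor $\Delta(x\ot y)\ot w-\Delta(x\ot w)\ot y$ lies in $\Alt_3$, so it is killed by $\Id\ot f\ot f$. Taking $f(y)=0$ and $f(w)=1$, we get $\iota_f\Delta(x\ot y)=0$. By \eqref{hyp}, $\Delta=0$. Restriction to $\Alt_2$ gives $c(q+1)=q+1$, and we are done unless $q=-1$.

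Let $q=-1$. Put $A=Y_0\ot\Id$ and $B=\Id\ot Y_0$. By \eqref{braidY},
$$
c^2ABA+cA=cBAB+B .
$$
Denote this operator by $D$. Its image lies in $\Alt_3$. Since $Y_0$ kills $\Alt_2$, the operator $D$ kills $\Alt_2\ot V+V\ot\Alt_2$. Let $\rho(x\ot y\ot w)=w\ot y\ot x$. Then $\rho D=-D$ and $D\rho=D$. On the other hand, $Y_0$ is symmetric in its arguments and has alternating values, so $\rho A\rho=-B$. Hence
$$
-D=\rho D\rho=-(cABA+A)=-c^{-1}D .
$$
Take $0\ne u\in\Alt_3$ and write $u=Bv$. Since $Au=0$, we have $Dv=u$. Thus $D\ne0$ and $c=1$.
\end{proof}

For $0\ne f\in V^*$ put $W=W_f=\Ker f$. The letter $e$ will denote a vector with $f(e)=1$. As $Y_i$ has image $\Alt_2$ and $R_i$ acts on $\Alt_2$ as $-1$, we have
\begin{equation}\label{sym}
f\circ L_i(y)=qf(y)f,\qquad L_i(y)x-L_i(x)y=f(y)x-f(x)y .
\end{equation}
So $W$ is stable under all $L_i(y)$, and $(x,y)\mapsto L_i(y)x$ is a commutative multiplication on $W$. Let $E_i$ be the restriction of $L_i(e)$ to $W$. By \eqref{sym},
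\begin{equation}\label{Le}
L_i(y)e=E_iy-y\qquad\text{for } y\in W.
\end{equation}

\begin{lemma}\label{invert}
For all $f$ in a dense open subset of $V^*$ the vector $e$ can be chosen so that $E_{-1}$ is invertible.
\end{lemma}

\begin{proof}
Fix any $f\ne0$ and $e$. Write $L_{i+1}(e)e=qe+u$ with $u\in W$. In \eqref{comm} take $w=e$, $y\in W$, and apply both sides to $e$. Using \eqref{Le}, we get
$$
qy=E_i\bigl((q+1)y-E_{i+1}y\bigr)+L_i(u)y .
$$
Hence $W=\sum_{v\in V}L_i(v)W$ for each $i$.

Let $N=\bigoplus_{j\ge0}N_j$, where each $N_j$ is a copy of $W$, and let $v\in V$ act as $L_{-j}(v):N_j\to N_{j+1}$. By \eqref{comm} this makes $N$ a graded $\bS(V)$-module, and we have just seen that $N_0$ generates it. Each associated prime of $N$ other than the ideal generated by $V$ meets $V$ in a proper subspace. Choose $v$ outside these finitely many subspaces and outside $W$. The kernel of $v$ on $N$ then has finite length. So for large $j$ the operator $L_{-j}(v)$ is invertible on $W$, and by \eqref{sym} also on $V$.

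Since $L_i(f;v)=\ze^{-i}L_0(f\ze^{-i};\ze^iv)\,\ze^i$, it follows that $\det L_i(f;v)$ is a nonzero polynomial in $(f,v)$ for every $i$. It vanishes when $f(v)=0$. Now take $i=-1$.
\end{proof}

Further on we write $Y,L,E$ for $Y_0,L_0,E_0$, and we put
$$
x\cdot y=L(y)x=-\iota_fY(x\ot y),\qquad x,y\in W .
$$

\begin{lemma}\label{assoc}
For every $f\ne0$ the operators $L(y)$, $y\in W$, commute with each other. Equivalently, the commutative algebra $(W,\cdot)$ is associative and
\begin{equation}\label{adj}
x\cdot Ey=y\cdot Ex\qquad\text{for all } x,y\in W .
\end{equation}
\end{lemma}

\begin{proof}
To see the equivalence, for any choice of $e$, apply a commutator to vectors of $W$ and to $e$, and use \eqref{Le}. Put $C_f(y,w)=[L(f;y),L(f;w)]$. The form $C_f$ vanishes on $W\times W$ if and only if
\begin{equation}\label{wedge}
f(v)C_f(y,w)+f(y)C_f(w,v)+f(w)C_f(v,y)=0\qquad\text{for all } v,y,w\in V.
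\end{equation}
This is a polynomial condition on $f$. So we may assume that $E_{-1}$ is invertible.

Write $x*y=L_{-1}(y)x$ for $x,y\in W$. By \eqref{comm} the expression $w*(x\cdot y)$ is symmetric in $w,x,y\in W$, and $E_{-1}(x\cdot y)=Ex*y$. Hence $E_{-1}(x\cdot Ey)=Ex*Ey$ is symmetric in $x,y$, which proves \eqref{adj}. Next,
$$
E_{-1}\bigl(w\cdot(x\cdot y)\bigr)=Ew*(x\cdot y)=x*(y\cdot Ew)
$$
is symmetric in $w,y$ by \eqref{adj}. This proves associativity.
\end{proof}

Denote by $W^2$ the linear span of all products in $W$, and put
$$
Z=Z_f=\{z\in W\mid z\cdot W=0\}.
$$
By \eqref{adj} we have $EZ\subset Z$.

\begin{lemma}\label{defect}
There is a linear map $S:V\ot V\to\Alt_2$ such that, in $M$,
\begin{equation}\label{Theta}
(\Theta-q)\bigl(x\ot(y\wedge w)\bigr)=y\ot S(x\ot w)-w\ot S(x\ot y)
\end{equation}
for all $x,y,w\in V$. Put $s(x,y)=s_f(x,y)=\iota_fS(x\ot y)$ for $x,y\in V$. Then
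\begin{equation}\label{sform}
s(x,y)=y\cdot Ex-E(x\cdot y)\qquad\text{for } x,y\in W .
\end{equation}
The map $s$ is symmetric on $W\times W$, and we have $s(W,W)\subset Z$ and $s(Z,W)=0$.
\end{lemma}

\begin{proof}
The polynomial maps $V^*\to\bigwedge^jV^*$, with the differential given at the point $f$ by exterior multiplication by $f$, form the Koszul complex of the coordinate functions on $V^*$. It is exact in degrees $j<n$, in particular for $j=1,2$. Identity \eqref{wedge} says that the matrix entries of $C_f$ are 2-cocycles. Hence
\begin{equation}\label{CS}
C_f(y,w)=f(w)S_f(y)-f(y)S_f(w),
\end{equation}
where $S_f(y)\in\End V$ is bilinear in $f$ and $y$. By \eqref{sym} we have $f\circ C_f(y,w)=0$. Exactness in degree 1 now gives $f\circ S_f(y)=f(y)\,f\circ T$ for some $T\in\End V$ independent of $f$ and $y$. Replacing $S_f(y)$ by $S_f(y)-f(y)T$, we retain \eqref{CS} and achieve $f\circ S_f(y)=0$. Then $S_f(y)x=\iota_fS(x\ot y)$ for a linear map $S$ with values in $\Alt_2$.

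By \eqref{pif} and \eqref{CS} the two sides of \eqref{Theta} have equal images under each $\pi_f$. Formula \eqref{sform} is \eqref{CS} with $w=e$. Symmetry of $s$ and the equality $s(Z,W)=0$ follow from \eqref{adj}. Finally, for $w,x,y\in W$ both $w\cdot(y\cdot Ex)$ and $w\cdot E(x\cdot y)$ are equal to $x\cdot y\cdot Ew$ by Lemma \ref{assoc}. So $s(x,y)\in Z$.
\end{proof}

\begin{lemma}\label{lin}
Let $U\subset V$ be a subspace and $B:V\ot V\to\Alt_2$ a linear map such that $\iota_fB(x\ot y)\in U$ whenever $f(x)=f(y)=0$. Then there is $\mu\in\kk$ such that $B(x\ot y)-\mu\,x\wedge y\in\Alt_2(U)$ for all $x,y\in V$.
\end{lemma}

\begin{proof}
Let $0\ne g\in U^\perp$ and $b(x,y)=\iota_gB(x\ot y)$. By the hypothesis $b(x,y)$ lies in the span of $x$ and $y$. So for $x\ne0$ the operator $b(x,\cdot)$ induces a scalar $\alpha(x)$ on $V/\kk x$. Put $\alpha(0)=0$. The function $\alpha$ is linear, as one sees by comparing its values at $x,x',x+x'$ with the aid of a vector $y$ outside the span of $x,x'$. For a fixed $y$ the operator $x\mapsto b(x,y)-\alpha(x)y$ preserves every line. Hence $b(x,y)=\alpha(x)y+\beta(y)x$ for a linear form $\beta$.

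The identity $g(b(x,y))=0$ forces $\alpha=\mu g$ and $\beta=-\mu g$ for some $\mu\in\kk$. Since $\alpha$ depends linearly on $g$, the scalar $\mu$ is the same for all $g$. Thus $B(x\ot y)-\mu\,x\wedge y$ is killed by $\iota_g$ for all $g\in U^\perp$.
\end{proof}

Consider the set
$$
O=\{\,0\ne f\in V^*\mid s_f(W_f,W_f)\ne0\,\}.
$$

\begin{lemma}\label{reduce}
If $O$ is empty, then $R$ commutes with $\ze\ot\ze$.
\end{lemma}

\begin{proof}
Lemma \ref{lin} with $U=0$ gives $S(x\ot y)=\mu\,x\wedge y$. Since
\begin{equation}\label{jac}
y\ot(x\wedge w)-w\ot(x\wedge y)\equiv x\ot(y\wedge w)\pmod{\Alt_3},
\end{equation}
formula \eqref{Theta} yields $\Theta=q+\mu$. Now apply Lemma \ref{scalar}.
\end{proof}

\section{The proof in characteristic $\ne2$}

No assumption on the characteristic is made until the last paragraph of this section.

By a \emph{section of $Z$} we mean a polynomial map $z:V^*\to V$ such that $z(f)\in Z_f$ for all $f\ne0$. Note that $W_f=\{\iota_ft\mid t\in\Alt_2\}$ for $f\ne0$. So an identity in vectors of $W_f$ can be rewritten as a system of polynomial equations in $f$. In particular, $O$ is open, and it suffices to check the condition $z(f)\in Z_f$ on a dense set. By Lemma \ref{defect} the maps
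\begin{equation}\label{sections}
f\mapsto s_f(\iota_ft,\iota_ft'),\qquad t,t'\in\Alt_2,
\end{equation}
are sections of $Z$.

Fix $f$ and $e$ with $f(e)=1$. Restriction to $W$ identifies $e^\perp\subset V^*$ with $W^*$. For $g\in e^\perp$ and $x\in W$ define $g_x\in e^\perp$ by
$$
g_x(v)=g(x\cdot v),\qquad v\in W .
$$
For a polynomial map $z$ we denote by $\partial_gz$ the coefficient of $\ep$ in $z(f+\ep g)$. The following identity is the basis of the proof.

\begin{lemma}\label{key}
If $z$ is a section of $Z$, then for all $g\in e^\perp$ and $x,y\in W$
\begin{equation}\label{keyeq}
g_x(\partial_{g_y}z)=g\bigl(z(f)\bigr)\,g\bigl(s(x,y)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Put $z_0=z(f)$. Since $f+\ep g$ vanishes at $z(f+\ep g)$, we have
$$
\partial_gz=w(g)-g(z_0)e,
$$
where $w:e^\perp\to W$ is a linear map. The vector $x-\ep g(x)e$ lies in $W_{f+\ep g}$, and its product with $z(f+\ep g)$ in that algebra is zero. So the alternating tensor
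$$
Y\bigl(z(f+\ep g)\ot(x-\ep g(x)e)\bigr)
$$
vanishes at the pair $(f+\ep g,g)$, and therefore also at $(f,g)$. Write $[a,b]=Y(a\ot b)(f,g)$. Taking the coefficient of $\ep$, we obtain
$$
[w(g),x]-g(z_0)[e,x]-g(x)[z_0,e]=0 .
$$
Here $[w(g),x]=-g(w(g)\cdot x)$ and $[z_0,e]=-g(Ez_0)$, while $[e,x]=(q+1)g(x)-g(Ex)$ by \eqref{Le}. Thus, with $z_1=Ez_0-(q+1)z_0\in Z$,
\begin{equation}\label{first}
g\bigl(w(g)\cdot x\bigr)=g(z_0)\,g(Ex)+g(x)\,g(z_1).
\end{equation}
Both sides are quadratic forms in $g$. Evaluate their polarizations at the pair $(g,g_y)$. Since $g_y$ vanishes on $Z$, the result is
$$
g\bigl(w(g_y)\cdot x\bigr)+g\bigl(w(g)\cdot x\cdot y\bigr)=g(z_0)\,g(y\cdot Ex)+g(x\cdot y)\,g(z_1).
$$
Subtract \eqref{first} with $x\cdot y$ in place of $x$. By \eqref{sform} this leaves $g_x(w(g_y))=g(z_0)g(s(x,y))$, which is \eqref{keyeq} because $g_x(e)=0$.
\end{proof}

\begin{lemma}\label{square}
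If $f\in O$, then $z(f)\in W^2$ for every section $z$ of $Z$. In particular, $s(W,W)\subset W^2$.
\end{lemma}

\begin{proof}
We may assume that $z(f)\ne0$. Choose $x,y,g$ so that the right hand side of \eqref{keyeq} is nonzero. If $g'\in e^\perp$ vanishes on $W^2$, then replacing $g$ by $g+\ep g'$ does not change the left hand side. So neither factor on the right depends on $\ep$, and $g'(z(f))=0$. For the last assertion use the sections \eqref{sections}.
\end{proof}

\begin{lemma}\label{self}
For all $g\in e^\perp$ and $a,b,x\in W$ we have
\begin{equation}\label{selfeq}
g\bigl(s(a,b)\bigr)\,g\bigl(s(x,x)\bigr)=-g_x(a)\,g_x\bigl(s(e,b)\bigr)-g_x(b)\,g_x\bigl(s(a,e)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $z$ be the section \eqref{sections} with $t=e\wedge a$ and $t'=e\wedge b$. Then $z(f)=s(a,b)$. Since $S$ has alternating values, for $h\in e^\perp$ we get
$$
h\bigl(z(f+\ep h)\bigr)=h\bigl(s_f(a-\ep h(a)e,\ b-\ep h(b)e)\bigr).
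$$
So $h(\partial_hz)=-h(a)h(s(e,b))-h(b)h(s(a,e))$. Take $h=g_x$ and use \eqref{keyeq} with $y=x$.
\end{proof}

\begin{proposition}\label{alt}
$S(x\ot x)=0$ for all $x\in V$.
\end{proposition}

\begin{proof}
Suppose that the open set $X=\{x\in V\mid S(x\ot x)\ne0\}$ is nonempty. For $x\in X$ the linear map $f\mapsto s_f(x,x)$ is nonzero on $x^\perp$, by \eqref{hyp}. Hence
$$
O'=\{\,0\ne f\in V^*\mid s_f(x,x)\ne0\text{ for some } x\in W_f\,\}
$$
is a nonempty open subset of $O$.

\smallskip\noindent
\textbf{Claim 1.} \emph{If $f\in O'$, then $\dim W^2=1$.}

For $g$ in a dense open subset of $e^\perp$ the quadratic form $Q_g(a)=g(s(a,a))$ on $W$ is nonzero. If $Q_g(x)\ne0$, then \eqref{selfeq} with $b=a$ shows that $g_x$ is a linear factor of $Q_g$. There are at most two such factors up to scalars. So the linear map $x\mapsto g_x$ sends a dense subset of $W$ into a union of two lines, and therefore it has rank 1.

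It follows that the symmetric bilinear form $g(x\cdot y)$ has rank $\le1$ for every $g\in e^\perp$. These forms make up a vector space isomorphic to $(W^2)^*$. A sum of two nonproportional symmetric forms of rank 1 has rank 2. So this space has dimension 1.

\smallskip\noindent
\textbf{Claim 2.} \emph{There is a nonzero linear section of $Z$.}

Take a nonzero section of the form \eqref{sections} and divide it by the greatest common divisor of its coordinates. We get a homogeneous section $z$ whose zero set $K\subset V^*$ has dimension $\le n-2$. It is not constant since $f(z(f))=0$. By Claim 1 and Lemma \ref{square},
$$
z(f)\wedge s_f(x,x)=0\qquad\text{for } x\in W_f
$$
when $f\in O'$, hence for all $f\ne0$.

Since $n-2>0$, we can choose $x\in X$ so that $x^\perp$ contains no irreducible component of $K$ of dimension $n-2$. Then $K\cap x^\perp$ has codimension $\ge2$ in $x^\perp$, so the coordinates of $z$ remain relatively prime on $x^\perp$. Therefore $s_f(x,x)=p(f)z(f)$ on $x^\perp$ for a polynomial function $p$. The left hand side is linear in $f$ and nonzero. Hence $\deg z=1$.

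\smallskip
For a linear section $z$ we have $h(\partial_hz)=h(z(h))=0$ for all $h$. Now \eqref{keyeq} with $y=x$ says that $g(z(f))\,g(s(x,x))=0$ for all $g\in e^\perp$ and $x\in W$. This is impossible when $f\in O'$ and $z(f)\ne0$.
\end{proof}

Thus $s$ is both symmetric and alternating on $W\times W$. If $\chr\kk\ne2$, then $O$ is empty, and Theorem \ref{main} follows from Lemma \ref{reduce}.

\section{The proof in characteristic 2}

In this section $\chr\kk=2$. We assume that $O$ is nonempty and derive a contradiction.

\begin{remark}
The properties in Lemma \ref{assoc} no longer suffice. Let $n\ge4$ be even, let $\delta$ be a nondegenerate alternating form on $V$, and define $t\in\Alt_2$ by $\delta(\iota_ft,\cdot)=f$. The operator $Y(x\ot y)=x\wedge y+\delta(x,y)t$, with $q=1$, has those properties, yet $s(x,y)=\delta(x,y)\,\iota_ft$ on $W\times W$. To exclude such operators we will use again, in Lemma \ref{rankone}, the fact that $Y_0$ and $Y_1$ are conjugate.
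\end{remark}

Let $\mathcal T$ be the vector space of all $t\in\Alt_2$ such that $f\mapsto\iota_ft$ is a section of $Z$.

\begin{lemma}\label{values}
For some $\lambda\in\kk$ the map $S'(x\ot y)=S(x\ot y)+\lambda\,x\wedge y$ is nonzero and has values in $\mathcal T$.
\end{lemma}

\begin{proof}
Let $f\in O$. By Proposition \ref{alt} we have $s(a,e)=s(e,a)$. Denote this vector by $\sigma a$, so that $\sigma\in\End W$. Identity \eqref{selfeq} becomes
$$
g_x(a)\,g_x(\sigma b)=g_x(b)\,g_x(\sigma a).
$$
So each nonzero $g_x\in W^*$ is an eigenvector of $\sigma^*$. Such forms exist since $W^2\ne0$. The variety of pairs $(g,x)$ is irreducible, so all $g_x$ lie in a single eigenspace. Let $\lambda(f)$ be the eigenvalue. Since $s(W,W)\subset Z$, we obtain
\begin{equation}\label{lambda}
x\cdot s_f(a,y)=\lambda(f)f(y)\;x\cdot a\qquad\text{for } x,a\in W,\ y\in V.
\end{equation}
This shows that $\lambda(f)$ does not depend on $e$ and is a regular function on $O$, homogeneous of degree 0. It also shows that the operator $s_f(\cdot,y)$ acts on $W/Z\ne0$ as $\lambda(f)f(y)$. So $\lambda(f)f(y)$ is a root of the characteristic polynomial of this operator on $V$. It is thus integral over $\kk[V^*]$, and hence a polynomial in $f$. As this holds for every $y$, the function $\lambda$ is itself a polynomial, and so a constant.

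With this $\lambda$, formula \eqref{lambda} means that $\iota_fS'(a\ot y)\in Z$ for $a\in W$, $y\in V$. The same is then true for all $a\in V$, because $S'$ is alternating in its arguments. Since $O$ is dense, $\Img S'\subset\mathcal T$. Finally, $S'\ne0$ as $\iota_fS'$ agrees with $s_f$ on $W\times W$.
\end{proof}

Fix a nonzero $t\in\mathcal T$ of the smallest possible rank. We abbreviate $\iota_ft$ to $tf$ and put $U=\{tf\mid f\in V^*\}$. Then $t$ is a nondegenerate alternating form on $V^*/U^\perp$. If $t'\in\Alt_2(U)$, then $t'+ct$ is degenerate on $V^*/U^\perp$ for some $c\in\kk$. So the choice of $t$ implies that
\begin{equation}\label{minimal}
\mathcal T\cap\Alt_2(U)=\kk t .
\end{equation}

\begin{lemma}\label{forms}
There is $c\in\kk$ such that the operator $\widetilde Y(x\ot y)=Y(x\ot y)+c\,x\wedge y$ has the following properties:
\begin{enumerate}
\item[(i)] for each $y\in V$ the formula $\Phi_y(f,g,h)=\widetilde Y(th\ot y)(f,g)$ defines an alternating trilinear form on $V^*/U^\perp$; in particular, $\widetilde Y(U\ot V)\subset\Alt_2(U)$;
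\item[(ii)] $\widetilde Y(x\ot y)=\widetilde Y(y\ot x)$ for $x,y\in V$, and $\widetilde Y(u\ot u)=0$ for $u\in U$.
\end{enumerate}
Moreover, $q=1$.
\end{lemma}

\begin{proof}
The map $y\mapsto\iota_fY(tf\ot y)$ vanishes on $W_f$ and is quadratic in $f$. By exactness of the Koszul complex in degree 1,
$$
\iota_fY(tf\ot y)=f(y)\,\iota_ft'
$$
for some $t'\in V\ot V$. Taking $y=e$, we find $\iota_ft'=E(tf)\in Z_f$. So $t'\in\mathcal T$. If $f\in U^\perp$, then $tf=0$, whence $\iota_ft'=0$. By \eqref{minimal}, $t'=ct$ for some $c$. With this $c$ we have $\iota_f\widetilde Y(tf\ot y)=0$. Thus the form $\Phi_y$ on $V^*$ vanishes when $h=f$ and when $g=f$, so it is alternating. It vanishes when $h\in U^\perp$, and therefore when any argument lies in $U^\perp$. This proves (i).

In the identity $\widetilde Y(x\wedge y)=(q+1)\,x\wedge y$ take $x=tf$, $y=tg$ and evaluate at $(f,g)$. By (i) we get $0=(q+1)\,t(f,g)^2$. Hence $q=1$, and $\widetilde Y$ is symmetric in its arguments. The 4-linear form $\widetilde Y(th\ot th')(f,g)$ is now symmetric in $h,h'$ and in $f,g,h$, hence in all four arguments. It vanishes when $f=g$, so it also vanishes when $h=h'$.
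\end{proof}

Put $\widetilde E=E+c$. For $x,y\in W$ we have
\begin{equation}\label{tilde}
\begin{gathered}
x\cdot y=\iota_f\widetilde Y(x\ot y),\qquad \widetilde Ex=\iota_f\widetilde Y(e\ot x),\\
s(x,y)=y\cdot\widetilde Ex+\widetilde E(x\cdot y).
\end{gathered}
\end{equation}

\begin{lemma}\label{rankone}
There is a nonzero alternating bilinear form $\delta$ on $V$ such that $S'(x\ot y)=\delta(x,y)\,t$ for all $x,y$, and $\delta(U,V)=0$.
\end{lemma}

\begin{proof}
Let $f\in O$, $f\notin U^\perp$, and choose $e$ in $U$. By Lemma \ref{forms} and \eqref{tilde} the subspace $I=U\cap W$ is an ideal of $W$ containing $\widetilde EW$. Hence $s_f(W_f,W_f)\subset U$. This holds for a dense set of $f$, and so for all $f\ne0$. Lemma \ref{lin} gives $\mu\in\kk$ with
$$
S'(x\ot y)+\mu\,x\wedge y\in\Alt_2(U)\qquad\text{for all } x,y\in V.
$$
Suppose that $\mu\ne0$. With $f,e$ as above and $x\in W$ we have $\iota_fS'(x\ot e)+\mu x\in I$. The first summand lies in $Z\cap W^2$ by Lemmas \ref{values} and \ref{square}. So $W=(Z\cap W^2)+I$. This implies that $W^2\subset I$, and then $W=I$ and $U=V$. Thus $\Img S'\subset\Alt_2(U)$ whether or not $\mu=0$. Now \eqref{minimal} provides the form $\delta$.

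Since $s(Z,W)=0$, we have $\delta(tf,y)\,tf=0$ for $y\in W_f$. So the operator $f\mapsto\delta(tf,\cdot)$ preserves every line in $V^*$, and is a scalar $\nu$. We have to show that $\nu=0$.

Put $\delta_x=\delta(x,\cdot)$. Then $f(t\delta_x)=\delta(x,tf)=\nu f(x)$ for all $f$, that is, $t\delta_x=\nu x$. By \eqref{Theta} and \eqref{jac} we have $\Theta=\kappa+J$, where $\kappa=q+\lambda$ and
$$
J(x\ot b)=(\iota_{\delta_x}b)\ot t\qquad\text{for } x\in V,\ b\in\Alt_2 .
$$
The space $V\ot t$ embeds in $M$, since $\pi_f(x\ot t)=f(x)\,tf$. It contains $\Img J$, and $J$ acts on it as $\nu$. If $\nu\ne0$, then $\Theta$ has exactly two eigenvalues, $\kappa+\nu$ and $\kappa$. Their multiplicities $n$ and $\dim M-n$ are different, because $n(n^2-1)/3>2n$.

On the other hand, $\Theta$ is conjugate to its inverse. Indeed, since $q=-1$, the reversal $\rho$ from the proof of Lemma \ref{scalar} interchanges $Y_i\ot\Id$ and $\Id\ot Y_i$. It transforms the equality $\psi_0\varphi_1=1$ into $\varphi_0\psi_1=1$. Hence $\Theta\,\psi_1\varphi_1=1$, while $\psi_1\varphi_1$ is conjugate to $\Theta$ by means of $\ze^{\ot3}$.

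If $\nu\ne0$, each of the two eigenvalues must therefore be its own inverse. So $\kappa^2=(\kappa+\nu)^2=1$, which gives $\nu=0$, a contradiction.
\end{proof}

The last step needs a fact about trilinear forms. It reflects the nonvanishing of the top Borel class on a quaternionic projective space (see Panin and Walter \cite{PW}). We give a direct proof, using standard properties of Chow rings from \cite[sections 1.8, 3.2, 3.3]{Ful}.

\begin{lemma}\label{chern}
Let $H$ be a vector space of dimension $2m>0$ over an algebraically closed field, $\omega$ a nondegenerate alternating bilinear form on $H$, and $\Phi$ an alternating trilinear form on $H$. Then there are $f,g\in H$ such that $\omega(f,g)=1$ and $\Phi(f,g,\cdot)=0$.
\end{lemma}

\begin{proof}
The Chow ring of $\mathbb P(H)\times\mathbb P(H)$ is $\mathbb Z[a,b]/(a^{2m},b^{2m})$, where $a,b$ are the hyperplane classes. The divisor $D$ defined by $\omega(f,g)=0$ has class $a+b$. It is a projective bundle over the first factor, so its Chow ring is generated by the restrictions of $a$ and $b$. By the localization sequence and the projection formula, the complement $X$ of $D$ has Chow ring
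$$
\mathbb Z[a,b]/(a^{2m},b^{2m},a+b)=\mathbb Z[a]/(a^{2m}).
$$
At each point of $X$ the vectors $f,g$ are linearly independent. The linear forms vanishing on both make up a vector bundle $\mathcal F$ of rank $2m-2$, with an exact sequence
$$
0\to\mathcal F\to H^*\ot\mathcal O_X\to\mathcal O_X(1,0)\oplus\mathcal O_X(0,1)\to0 .
$$
Its total Chern class is $(1-a^2)^{-1}$, so its top Chern class is $a^{2m-2}\ne0$. Hence every section of $\mathcal F$ has a zero. Apply this to the section $\Phi(f,g,\cdot)/\omega(f,g)$.
\end{proof}

We can now reach the contradiction. Let $x\in V$ be arbitrary. By Lemma \ref{chern}, applied to $V^*/U^\perp$, there are $f,g\in V^*$ with $t(f,g)=1$ and $\Phi_x(f,g,\cdot)=0$. Take $e=tg$. Then $e\in U$, $f(e)=1$, and
$$
h\bigl(\iota_f\widetilde Y(e\ot y)\bigr)=\Phi_y(f,h,g)\qquad\text{for all } y\in V,\ h\in V^* .
$$
With $h=g$ this shows that $g\circ\widetilde E=0$. With $y=x$ it shows that $\iota_f\widetilde Y(e\ot x)=0$. Since also $\widetilde Y(e\ot e)=0$, the vector $x'=x+f(x)e\in W$ satisfies $\widetilde Ex'=0$. By Lemma \ref{rankone} and \eqref{tilde},
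$$
\delta(x,y)=\delta(x',y)\,t(f,g)=g\bigl(s(x',y)\bigr)=0\qquad\text{for all } y\in W .
$$
Moreover, $\delta(x,e)=0$ since $e\in U$. Thus $\delta(x,V)=0$ for every $x$, although $\delta\ne0$.

Hence $O$ is empty, and Lemma \ref{reduce} proves Theorem \ref{main} in characteristic 2 as well.\qed

\section{Explicit descriptions}

In this section $\kk$ is again an arbitrary field. Hecke symmetries in dimension 2 are well known (see \cite{Gur}). The next proposition picks out those for which the conclusion of Theorem \ref{main} fails.

\begin{proposition}\label{two}
Let $\dim V=2$ and $\ze\in GL(V)$. A Hecke symmetry $R$ with $\bS(V,R)=\bS(V)_\ze$ commutes with $\ze\ot\ze$ unless $\chr\kk\ne2$, $q=-1$ and $\tr\ze=0$. If $\chr\kk\ne2$, then those which do not commute with $\ze\ot\ze$ are precisely the operators
\begin{equation}\label{exc}
R(x\ot y)=(Ax-x)\ot y+\ze y\ot A\ze^{-1}x ,
\end{equation}
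where $A\in\End V$ satisfies $A^2=-1$ and $A\ze=-\ze A$.
\end{proposition}

\begin{proof}
Let $R$ be any operator with $\Img(q-R)=(\ze\ot\Id)\Alt_2$, where $q\ne0$, and define $Y_i$ as in section 2. Since $\Alt_2$ is spanned by one tensor $t$, we have $Y_0(x\ot y)=Ax\wedge y$ for a unique nonzero $A\in\End V$. The Hecke relation means that $\tr A=q+1$. The braid equation implies that $\psi_0\varphi_1=q$ by Lemma \ref{basic}. Conversely, this equality makes both sides of \eqref{braidY} vanish for $i=0$, since $\Alt_3=0$. Computing in a basis, we find
$$
\varphi_1(x\ot t)=-t\ot\ze^{-1}A\ze x,\qquad \psi_0(t\ot y)=-(\tr A-A)y\ot t .
$$
As $A(\tr A-A)=\det A$, we see that $R$ is a Hecke symmetry if and only if
\begin{equation}\label{dim2}
\tr A=q+1,\qquad \det A\ne0,\qquad \ze^{-1}A\ze=cA\quad\text{where } c=q/\det A .
\end{equation}
It commutes with $\ze\ot\ze$ exactly when $c=1$.

Let $c\ne1$. Taking determinants in \eqref{dim2} gives $c=-1$, so $\chr\kk\ne2$. Thus $A$ and $\ze$ are anticommuting invertible operators, and both have trace 0. Hence $q=-1$, $\det A=1$ and $A^2=-1$. Conversely, if $\chr\kk\ne2$, $A^2=-1$ and $A\ze=-\ze A$, then \eqref{dim2} holds with $q=c=-1$. Formula \eqref{exc} is the equality $R=-1-(\ze\ot\Id)Y_0(\ze^{-1}\ot\Id)$.
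\end{proof}

Such operators exist over every field of characteristic $\ne2$. For example, take $\ze x_1=x_1$, $\ze x_2=-x_2$, $Ax_1=x_2$ and $Ax_2=-x_1$.

We return to $n\ge3$. Two Hecke symmetries are \emph{equivalent} if they are conjugate by $\chi\ot\chi$ for some $\chi\in GL(V)$. Following \cite{ShSk}, let $G(\ze)$ be the group of all $\chi\in GL(V)$ such that $\chi\ze\chi^{-1}\in\kk^\times\ze$. The reduction underlying \cite[Proposition 4.1]{ShSk} now works in all these dimensions.

\begin{corollary}
Let $\dim V\ge3$. The map $R\mapsto R_\ze$ is a bijection from the set of Hecke symmetries which have the associated algebra $\bS(V)$ and commute with $\ze\ot\ze$ onto the set of all Hecke symmetries with the associated algebra $\bS(V)_\ze$. It takes the $G(\ze)$-orbits in the first set to the equivalence classes in the second.
\end{corollary}

\begin{proof}
The first assertion is Theorem \ref{main}. An operator $\xi\ot\Id$ preserves $\Alt_2$ only if $f\circ\xi\in\kk f$ for all $f\in V^*$, that is, only if $\xi$ is a scalar. Hence $\chi\ot\chi$ preserves $(\ze\ot\Id)\Alt_2$ exactly when $\chi\in G(\ze)$. For such $\chi$ the operators $\chi\ot\chi$ and $\ze\ot\Id$ commute up to a scalar, so the bijection is $G(\ze)$-equivariant.
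\end{proof}

For a sufficiently general $\ze$ we obtain a complete list. When $n=3$, it gives the numbers 6 and 1 in the first row of the table in \cite[Corollary 4.4]{ShSk}.

\begin{corollary}
Let $n\ge3$, and let $x_1,\ldots,x_n$ be a basis of $V$ with $\ze x_i=\alpha_ix_i$. Assume that the products $\alpha_i\alpha_j$, $i\le j$, are pairwise distinct. Then the Hecke symmetries with parameter $q$ and the associated algebra $\bS(V)_\ze$ are the operators given by $R(x_i\ot x_i)=q\,x_i\ot x_i$ and
$$
\begin{aligned}
R(x_i\ot x_j)&=(q-1)\,x_i\ot x_j+\alpha_j\alpha_i^{-1}\,x_j\ot x_i,\\
R(x_j\ot x_i)&=q\,\alpha_i\alpha_j^{-1}\,x_i\ot x_j
\end{aligned}
\qquad\text{for } i\prec j,
$$
where $\prec$ is a total order on $\{1,\ldots,n\}$. There are $n!$ of them if $q\ne1$, and only one if $q=1$.
\end{corollary}

\begin{proof}
The listed operators are the twists by $\ze$ of the standard Drinfeld--Jimbo Hecke symmetries. Conversely, let $R$ be a Hecke symmetry with the algebra $\bS(V)_\ze$. By Theorem \ref{main} the operator $R_0=R_{\ze^{-1}}$ is a Hecke symmetry preserving the eigenspaces of $\ze\ot\ze$. Hence $Y_0(x_i\ot x_j)=a_{ij}\,x_i\wedge x_j$ for some $a_{ij}\in\kk$. For $i\ne j$ apply \eqref{dim2}, with the identity as the twisting operator, to the restriction of $R_0$ to the plane spanned by $x_i,x_j$. It gives $\{a_{ij},a_{ji}\}=\{1,q\}$. This settles the case $q=1$.

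For $q\ne1$ write $i\prec j$ when $i\ne j$ and $a_{ij}=1$. Then $R$ is given by the displayed formulas, and it remains to check that $\prec$ is transitive. If $i\prec j\prec k\prec i$, apply the two sides of the braid equation for $R_0$ to $x_k\ot x_j\ot x_i$. The coefficient of $x_j\ot x_k\ot x_i$ is $q(q-1)^2$ on the left and 0 on the right, a contradiction.
\end{proof}

\end{document}
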